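\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Foliations on homogeneous K\"ahler manifolds]
{Invariant holomorphic foliations on homogeneous K\"ahler manifolds}
\author{Claude}
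\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a K\"ahler manifold with a transitive group $G$ of holomorphic
isometries. We give a necessary and sufficient condition for a $G$-invariant
holomorphic foliation to consist of the fibers of an equivariant holomorphic
submersion. The condition always holds if $M$ is simply connected. If $M$ has
no rational curves, we also show that all $G$-invariant holomorphic
distributions are constant in suitable global coordinates. In particular, an
invariant holomorphic foliation on a Kobayashi hyperbolic homogeneous manifold
is a foliation of a Siegel domain by parallel affine subspaces, and its leaf
space is the product of a homogeneous Siegel domain and a complex vector space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A foliation preserved by a transitive group is determined by one tangent
subspace, but its global behavior may depend on that subspace in an arithmetic
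way, as it does for linear foliations on tori. Nonsingular holomorphic
foliations on compact homogeneous manifolds were studied, with no invariance
assumption, by \'E.~Ghys \cite{Ghy} and by F.~Lo Bianco and J.~V.~Pereira
\cite{LoPe}. The latter proved that on a flag manifold they are all fibrations.
On the noncompact side, equivariant fiberings of one bounded homogeneous domain
over another go back to I.~I.~Pyatetskii-Shapiro \cite{Pya}; see also
S.~Kaneyuki \cite{Kan3} and C.~Miebach \cite{Mie}.

The closest earlier result is due to F.~Bracci, A.~Iannuzzi and B.~McKay
(\cite{BIM}, Thm.~1.1). They showed that if $G$ acts transitively by
automorphisms on a Kobayashi hyperbolic manifold $M$, then every $G$-invariant
holomorphic foliation comes from an equivariant holomorphic submersion
$M\to N$. Their theorem does not identify the foliations or the manifolds $N$
which arise, and they give an example with $N=\C$.

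Here we identify both, and we remove the hyperbolicity assumption. By a theorem
of K.~Nakajima \cite{Nak}, a hyperbolic homogeneous manifold is biholomorphic
to a homogeneous Siegel domain, so its automorphisms are isometries of the
Bergman metric. We consider an arbitrary K\"ahler manifold $M$ with a
transitive group of holomorphic isometries. J.~Dorfmeister and K.~Nakajima
\cite{DoNa} proved that such a manifold is a holomorphic fiber bundle
\begin{equation}\label{DN}
\beta\colon M\to D,\qquad\text{with fibers }\ (\C^k/\Gamma)\times Y,
\end{equation}
over a bounded homogeneous domain $D$. Each fiber, with the induced metric, is
the K\"ahler product of the quotient of flat $\C^k$ by a discrete group
$\Gamma$ of translations and a compact, simply connected, homogeneous K\"ahler
manifold $Y$, that is, a flag manifold. Any of the three pieces may be a point.
The tangent space to the flat factor at $p\in M$ is a copy of $\C^k$, so it
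contains a copy
\[
\Gamma_p\subset T_pM
\]
of $\Gamma\cong\pi_1(M)$. This group is the only obstruction to closed leaves.

\begin{theorem}\label{main}
Let $G$ be a transitive group of holomorphic isometries of a connected K\"ahler
manifold $M$, let $\F$ be a $G$-invariant holomorphic foliation, and let
$p\in M$. The following are equivalent.
\begin{itemize}
\item[(i)] The image of $\Gamma_p$ in $T_pM/T_p\F$ is discrete.
\item[(ii)] The leaves of $\F$ are closed.
\item[(iii)] The leaves of $\F$ are the fibers of a $G$-equivariant holomorphic
submersion $\pi\colon M\to N$ onto a $G$-homogeneous complex manifold.
\end{itemize}
In particular, {\rm (iii)} holds whenever $\pi_1(M)$ is trivial or cyclic.
\end{theorem}

The manifold $M$ has no rational curves exactly when $Y$ is a point. In this
case we describe the foliations completely, and integrability need not be
assumed. By a \emph{holomorphic distribution} we mean a holomorphic subbundle
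of $TM$.

\begin{theorem}\label{linear}
Let $G$ be a transitive group of holomorphic isometries of a connected K\"ahler
manifold $M$ without rational curves. There is a biholomorphism
$M\cong D\times(\C^k/\Gamma)$, where $D\subset\C^d$ is a homogeneous Siegel
domain, with the following properties.
\begin{itemize}
\item[(i)] Every $G$-invariant holomorphic distribution is constant, that is,
equal at all points to one subspace $W\subset\C^{d+k}$. In particular it is
integrable.
\item[(ii)] Its leaves are closed if and only if $\Gamma$ has discrete image in
$\C^{d+k}/W$. They are then the fibers of the equivariant submersion
$\pi\colon M\to N$ induced by the linear projection $\C^{d+k}\to\C^{d+k}/W$.
\item[(iii)] In that case $N$ is biholomorphic to the product of a homogeneous
Siegel domain and a connected abelian complex Lie group, and so is every leaf.
\end{itemize}
\end{theorem}

Under the hypotheses of \cite{BIM} this reads as follows.

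\begin{corollary}\label{hyperbolic}
Let $G$ be a transitive group of automorphisms of a connected hyperbolic
manifold $M$. Then $M$ can be realized as a Siegel domain in such a way that
every $G$-invariant holomorphic distribution is the kernel of a linear
projection. The leaf space is biholomorphic to $D'\times\C^l$, with $D'$ a
homogeneous Siegel domain; in particular it is Stein. Every such product occurs
as a leaf space for some $M$ and $G$.
\end{corollary}

Theorem \ref{linear} fails if rational curves are allowed (Example \ref{flag})
or if $G$ does not preserve a K\"ahler metric (Example \ref{heisenberg}). Its
proof rests on the remark that the infinitesimal symmetries of a holomorphic
distribution form a \emph{complex} Lie algebra. We find coordinates in which
this algebra contains every constant vector field, although most of these
fields are not complete on $M$.

Section \ref{PRE} recalls facts on Siegel domains and algebraic groups. In
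Sections \ref{FLAT} and \ref{CONST} we construct the coordinates and prove that
invariant distributions are constant. The product structure and the weights
$0,\pm\frac12$ which appear on the way are familiar from the theory of K\"ahler
algebras \cite{GPV, Dor2, DoNa} and of Kuga fiber spaces \cite{Sat}. We derive
them directly from \eqref{DN}, because that theory usually modifies the
transitive group, and we must keep the given one. Section \ref{SUB} contains
the proofs of Theorem \ref{linear} and Corollary \ref{hyperbolic}, followed by
examples. In Section \ref{FIX} we deduce Theorem \ref{main} by restricting the
foliation to the fixed point set of a torus.

\section{Preliminaries}\label{PRE}

The closure of $G$ in the Lie group of holomorphic isometries of $M$ preserves
every $G$-invariant distribution, and its identity component is transitive.
Also, a group of biholomorphisms which permutes the fibers of a surjective
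holomorphic submersion acts by biholomorphisms on the base. So in the proofs we
take $G$ closed and connected; it then acts properly. Bounded holomorphic
functions are constant on the fibers of \eqref{DN}, hence $G$ permutes these
fibers. It respects their two factors, by uniqueness of the de Rham
decomposition.

Lie algebras are denoted by the corresponding gothic letters. Groups of affine
maps are regarded as linear groups in one more dimension. The \emph{hull} of a
connected Lie subgroup $R$ of a real linear algebraic group is the identity
component, in the ordinary topology, of its Zariski closure. We use the
following standard facts (see \cite{Bor, OnVi}).
\begin{itemize}
\item[(A1)] If $H$ is the hull of $R$, then
$[\Lie h,\Lie h]=[\Lie r,\Lie r]$. In particular $R$ is normal in $H$, and $H$
is solvable if $R$ is.
\item[(A2)] The identity component of a solvable real algebraic group has the
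form $(T\times A)\ltimes U$, with $T$ a compact torus, $A$ connected and
diagonalizable over $\R$, and $U$ unipotent.
\item[(A3)] A real matrix is uniquely a sum of three commuting parts: a
nilpotent one, a semisimple one with imaginary eigenvalues, and a
\emph{hyperbolic} one, diagonalizable over $\R$. The Lie algebra of a real
algebraic group contains the three parts of each of its elements.
\end{itemize}

Every bounded homogeneous domain is biholomorphic to a Siegel domain
\[
D=\{(z,w)\in\C^{d_1}\times\C^{d_2}=\C^d\ :\ \im z-\Phi(w,w)\in\Omega\}
\]
(see \cite{VGP}). Here $\Omega\subset\R^{d_1}$ is an open convex cone
containing no line, and $\Phi$ is an $\Omega$-positive Hermitian map, linear in
its first argument. The domain $D$ is convex. Fix $e\in\Omega$ and set
$x_0=(ie,0)$. We write holomorphic vector fields as maps into $\C^d$, and put
\[
\delta=(z,\tfrac12w),\qquad \xi_c=(2i\Phi(w,c),\,c)\quad(c\in\C^{d_2}).
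\]
Let $\Lie a_{1/2}$ be the space of all $\xi_c$, and $\Lie a_1$ the space of
constant fields $(a,0)$ with $a\in\R^{d_1}$. The sign of the bracket is chosen
so that on affine fields it is the commutator of matrices. We need two
classical results, both summarized in \cite{Mie}, Sect.~2.
\begin{itemize}
\item[(S1)] The Lie algebra of $\Aut(D)$ contains $\delta$ and is the direct
sum of the eigenspaces of $\ad\delta$. The centralizer $\Lie a_0$ of $\delta$
consists of linear fields $(\alpha z,\alpha'w)$, with $\alpha$ a real matrix.
The subalgebra of affine fields is
$\Lie{aff}(D)=\Lie a_0\oplus\Lie a_{1/2}\oplus\Lie a_1$, and
$\ad\delta=\lambda$ on $\Lie a_\lambda$ \cite{KMO}.
\item[(S2)] The group $\Aut(D)^0$ is isomorphic to the identity component of a
real linear algebraic group, and each of its compact subgroups fixes a point of
$D$. Its maximal connected $\R$-triangular subgroups are conjugate and act
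simply transitively. One of them, $S$, satisfies
$\R\delta\oplus\Lie a_{1/2}\oplus\Lie a_1\subset\Lie s\subset\Lie{aff}(D)$
\cite{Kan1, Kan2, Vin}.
\end{itemize}
Since $\Phi(w,c)$ is antilinear in $c$, we have
\begin{equation}\label{heis}
\tfrac12(\xi_c-i\xi_{ic})=(0,c),\qquad
\tfrac12(\xi_c+i\xi_{ic})=(2i\Phi(w,c),0).
\end{equation}
Thus the complex span of $\Lie a_{1/2}\oplus\Lie a_1$ contains all constant
fields. The next lemma is a variant of Dorfmeister's description \cite{Dor1} of
the simply transitive subgroups of $\Aut(D)$.

\begin{lemma}\label{affine}
Let $R_D$ be a connected solvable Lie subgroup of $\Aut(D)$ which is transitive
on $D$. After conjugating $R_D$ in $\Aut(D)$,
\begin{itemize}
\item[(i)] $\Lie r_D\subset\Lie{aff}(D)$ and
$\Lie a_{1/2}\oplus\Lie a_1\subset[\Lie r_D,\Lie r_D]$;
\item[(ii)] $\delta$ is the hyperbolic part, in $\Lie{aff}(\C^d)$, of an
element of $\Lie r_D$.
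\end{itemize}
\end{lemma}

\begin{proof}
Write the hull of $R_D$ in $\Aut(D)^0$ as $(T\times A)\ltimes U$. Since $T$
fixes a point, the normal triangular subgroup $AU$ is transitive. After
conjugation $AU\subset S$, and equality holds because $S$ acts freely. Hence
$[\delta,\xi]\in\Lie s$ for all $\xi\in\Lie r_D$. As $\Lie s$ is stable under
$\ad\delta$, it contains the components of $\xi$ with nonzero eigenvalue. The
remaining component lies in $\Lie a_0$, so $\xi$ is affine. By (A1),
$[\Lie r_D,\Lie r_D]\supset[\delta,\Lie s]=\Lie a_{1/2}\oplus\Lie a_1$.

By transitivity there is $\delta+\theta\in\Lie r_D$ with $\theta(x_0)=0$. By
(S1), an element of $\Lie{aff}(D)$ vanishing at $(ie,0)$ lies in $\Lie a_0$, so
$\theta$ commutes with $\delta$. It preserves the Bergman metric at $x_0$, so
it is semisimple with imaginary eigenvalues. This gives (ii).
\end{proof}

\section{Flat fibers are parallel}\label{FLAT}

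In this section and the next, $Y$ is a point. Let $X$ be the universal cover of
$M$, with metric $\kappa$, complex structure $J$ and K\"ahler form $\omega$.
Since $D$ is contractible, the fibers of $X\to D$ are copies of flat $\C^k$. By
Liouville's theorem every automorphism $g$ of $X$ induces an automorphism $g_D$
of $D$. Let $\widetilde G$ be the identity component of the group of lifts of
elements of $G$. It is transitive on $X$ and commutes with the deck
transformations.

\begin{proposition}\label{product}
There are a real symplectic vector space $(V,\sigma)$, compatible complex
structures $J_x$ on $V$, for $x\in D$, and a diffeomorphism $X\cong D\times V$
over $D$ such that:
\begin{itemize}
\item[(i)] $\omega$ restricts to $\sigma$ on each fiber, and $J$ at $(x,v)$ is
the direct sum of the complex structure of $D$ and $J_x$;
\item[(ii)] every holomorphic isometry $g$ of $X$ has the form
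\begin{equation}\label{form}
g(x,v)=(g_Dx,\ \rho(g)v+b(g)),\qquad \rho(g)\in\Sp(V),\quad b(g)\in V.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Call a vector horizontal if it is orthogonal to the fibers. The horizontal
distribution is $J$-invariant and $\omega$-orthogonal to the fibers. Let
$\tilde\eta$ denote the horizontal lift of a tangent vector $\eta$ of $D$. By
homogeneity there is a constant $C$ such that
\begin{equation}\label{bounds}
|\tilde\eta|\le C|\eta|,\qquad |\mathrm{II}|\le C
\end{equation}
on all of $X$, where $|\eta|$ is the Bergman length and $\mathrm{II}$ is the
second fundamental form of the fibers. Since $X$ is complete, paths in $D$ have
horizontal lifts. The resulting parallel transport between fibers is
symplectic, because $d\omega=0$.

\smallskip\noindent
{\it Claim 1. Parallel transport is affine.}

Take a smooth path $x(t)$ with $\dot x(0)=\eta$. Let $\kappa_t$ be the metric
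of the fiber over $x(t)$, transported to the fiber $F$ over $x(0)$. Then
\[
h:=\dot\kappa_0=-2\kappa(\mathrm{II}(\cdot,\cdot),\tilde\eta).
\]
All the $\kappa_t$ are flat. Differentiating the curvature tensor gives, in
linear coordinates on $F$,
\begin{equation}\label{SV}
\partial_a\partial_ch_{bd}+\partial_b\partial_dh_{ac}
-\partial_a\partial_dh_{bc}-\partial_b\partial_ch_{ad}=0.
\end{equation}
Use unitary coordinates on $F\cong\C^k$. As $F$ is a complex submanifold of a
K\"ahler manifold, $\mathrm{II}$ is complex bilinear. Hence $h_{j\bar l}=0$,
and replacing $\eta$ by $J\eta$ multiplies $h_{jl}$ by $-i$ and
$h_{\bar j\bar l}$ by $i$. For $(a,b,c,d)=(\bar r,j,\bar s,l)$, equation
\eqref{SV} becomes
\[
\partial_{\bar r}\partial_{\bar s}h_{jl}+\partial_j\partial_lh_{\bar r\bar s}=0.
\]
This holds for both $\eta$ and $J\eta$, so each term vanishes. Thus $h_{jl}$ is
biharmonic, and it is bounded by \eqref{bounds}. Its Fourier transform is
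supported at the origin, so it is a bounded polynomial, hence a constant.

The same argument applies at each time, so $\dot\kappa_t$ is parallel for
$\kappa_t$. Therefore the Levi-Civita connection of $\kappa_t$ is independent
of $t$, which proves the claim.

\smallskip\noindent
{\it Claim 2. The horizontal distribution is integrable.}

Let $\eta_1,\eta_2$ be real coordinate vector fields on $D$. The field
$\zeta=[\tilde\eta_1,\tilde\eta_2]$ is vertical. It is affine on each fiber,
since commutators of the flows of $\tilde\eta_1$ and $\tilde\eta_2$ are
parallel transports around loops. If $u$ is a vertical field, then so are the
$[\tilde\eta_j,u]$, and
\[
0=d\omega(\tilde\eta_1,\tilde\eta_2,u)
=u\bigl(\omega(\tilde\eta_1,\tilde\eta_2)\bigr)-\omega(\zeta,u).
\]
So $\omega(\tilde\eta_1,\tilde\eta_2)$ is a polynomial on each fiber. It is
bounded there by \eqref{bounds}, hence constant, and $\zeta=0$. This proves the
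claim.

\smallskip
Let $V$ be one fiber, with a choice of origin. As $D$ is simply connected,
parallel transport identifies $X$ with $D\times V$, respecting the affine and
symplectic structures of the fibers. The complex structure of each fiber is
parallel, hence constant on $V$, and (i) follows. A holomorphic isometry
preserves the vertical and horizontal foliations and maps fibers to fibers
affinely and symplectically. This gives (ii).
\end{proof}

Extend $\sigma$ bilinearly to $V^\C$, and let $\Gr$ be the Grassmannian of
$k$-planes in $V^\C$. Define
\[
\tau\colon D\to\Gr,\qquad \tau(x)=\{v+iJ_xv\ :\ v\in V\}.
\]
Each $\tau(x)$ is Lagrangian, and
\begin{equation}\label{positive}
i\sigma(q,\bar q)>0\qquad\text{for } 0\ne q\in\tau(x),\ x\in D.
\end{equation}
A local smooth section $s(x)\in\tau(x)$ defines a vertical $(0,1)$ field on
$X$. Its bracket with $\partial/\partial\bar x_j$ is
$\partial s/\partial\bar x_j$ and must again be of type $(0,1)$. So $\tau$ is
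holomorphic. A map of the form \eqref{form}, with $g_D\in\Aut(D)$, is
holomorphic if and only if
\begin{equation}\label{equiv}
\tau(g_Dx)=\rho(g)\tau(x)\qquad\text{for all } x.
\end{equation}

The following argument is adapted from \cite{BIM}, Lemma A.1.

\begin{lemma}\label{solvable}
The group $\widetilde G$ contains a connected solvable Lie subgroup $R$ which
is transitive on $X$.
\end{lemma}

\begin{proof}
By \eqref{form} and (S2), $\widetilde G$ is a linear group. So a Levi subgroup
has finite center, and in its Iwasawa decomposition $K_1A_1N_1$ the factor
$K_1$ is compact. It fixes a point of $D$ and a point of $V$, hence a point of
$X$. Take for $R$ the product of $A_1N_1$ with the radical of $\widetilde G$.
\end{proof}

Fix $R$, and identify the base with a Siegel domain so that the image $R_D$ of
$R$ satisfies Lemma \ref{affine}. Let $H$ be the hull of $R$ in the real
algebraic group $\Aff(\C^d)\times(\Sp(V)\ltimes V)$. We keep the notation
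\eqref{form} for its elements, and set $o=(x_0,0)\in X$.

\begin{lemma}\label{hull}
\ \begin{itemize}
\item[(i)] The map $\tau$ extends to a regular map $\C^d\to\Gr$, and
\eqref{equiv} holds for all $g\in H$ and $x\in\C^d$.
\item[(ii)] The group $H$ acts on $X$ by biholomorphisms. Its isotropy group
$T$ at $o$ is a compact torus, and $\Lie h=\Lie r+\Lie t$.
\item[(iii)] The group $H$ contains the group $V$ of all maps
$(x,v)\mapsto(x,v+b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Lie u$ be the complex span of the image of $[\Lie r,\Lie r]$ in
$\Lie{aff}(\C^d)\times\Lie{gl}(V^\C)$. By Lie's theorem it is the Lie algebra
of a unipotent complex algebraic group $U$, which acts on $\C^d\times\Gr$. The
graph of $\tau$ is an $R$-invariant complex submanifold, so the fields of
$\Lie u$ are tangent to it. By Lemma \ref{affine} and \eqref{heis}, their
projections to $\C^d$ include all constant fields. Hence the graph is an open
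subset of a $U$-orbit $Z$, and $U$ is transitive on $\C^d$. The projection
$Z\to\C^d$ is an equivariant map of homogeneous spaces of equal dimension. It
is therefore a covering, hence bijective, hence an isomorphism of varieties.
This extends $\tau$. For $g\in R$, identity \eqref{equiv} holds on $\C^d$ by
analytic continuation. It is a Zariski closed condition on $g$, so it holds on
$H$.

(ii) By (A1), $H$ permutes the open orbits of $R_D$ in $\C^d$. One of them is
$D$, and $H$ is connected, so $H$ preserves $D$. By (i) it acts holomorphically
on $X$. The stabilizer of $x_0\in D$ in $H$ preserves the Bergman metric at
$x_0$, as well as $\sigma$ and $J_{x_0}$. So its image in
$\Aff(\C^d)\times\Sp(V)$ is relatively compact, and $T$ is compact. It is
solvable, and it is connected because $X=H/T$ is simply connected. Thus it is a
torus. Since $R$ is transitive, $\Lie h=\Lie r+\Lie t$.

(iii) The identity component of the stabilizer of $x_0\in D$ is transitive on
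the fiber $V$. Decompose it as in (A2). By the relative compactness just noted,
its unipotent factor lies in the translation group $V$. The complementary
factor is completely reducible, so its affine action on $V$ has a fixed point.
Hence the unipotent factor is transitive on the fiber, and equals $V$.
\end{proof}

\section{Invariant distributions are constant}\label{CONST}

By Lemma \ref{hull}, $H=H_0\ltimes V$, where $H_0=\{g\in H: b(g)=0\}$. We write
elements of $\Lie h_0$ as pairs $\xi=(\xi_D,\rho(\xi))$, and extend both
components complex linearly to $\Lie h_0^\C=\Lie h_0\otimes\C$. The graph of
$\tau$ over $\C^d$ is a closed $H_0$-invariant complex submanifold, so
\begin{equation}\label{cequiv}
\tau(\exp(\xi_D)x)=e^{\rho(\xi)}\tau(x)\qquad(\xi\in\Lie h_0^\C,\ x\in\C^d).
\end{equation}

By Lemma \ref{affine}(ii) and (A3), there is a hyperbolic element
$\hat\delta\in\Lie h_0$ with $\hat\delta_D=\delta$. Let $V=\bigoplus V_\lambda$
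be the eigenspace decomposition of $\rho(\hat\delta)$. Then
$\sigma(V_\lambda,V_\mu)=0$ unless $\lambda+\mu=0$. Suppose that
$\xi\in\Lie h_0$ is an eigenvector of $\ad\hat\delta$ with eigenvalue
$\mu\ne0$. Then $\rho(\xi)V_\lambda\subset V_{\lambda+\mu}$, so $\rho(\xi)$ is
nilpotent. If $\xi_D=0$, then $\rho(\xi)$ is also skew-Hermitian, hence zero.
In view of Lemma \ref{affine}(i), the eigenspace decomposition of
$\ad\hat\delta$ is therefore
\[
\Lie h_0=\Lie z\oplus\Lie n_{1/2}\oplus\Lie n_1,
\]
where $\xi\mapsto\xi_D$ maps the centralizer $\Lie z$ into $\Lie a_0$ and
$\Lie n_\lambda$ isomorphically onto $\Lie a_\lambda$. By (A1),
\begin{equation}\label{nr}
\Lie n:=\Lie n_{1/2}\oplus\Lie n_1\subset[\Lie h,\Lie h]\subset\Lie r.
\end{equation}

Let $\hat\xi_c\in\Lie n_{1/2}$ be the lift of $\xi_c$. For $a\in\C^{d_1}$, let
$\hat a\in\Lie n_1^\C$ be the lift of the constant field $(a,0)$. For
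$x=(a,c)\in\C^d$ set
\[
\hat x=\hat a+\tfrac12(\hat\xi_c-i\hat\xi_{ic})\in\Lie n^\C,\qquad
\nu(x)=\rho(\hat x).
\]
Both are complex linear in $x$, and $\hat x_D$ is the constant field $x$ by
\eqref{heis}. Put $Q=\tau(0)$, which is Lagrangian by analytic continuation.
From \eqref{cequiv} we get
\begin{equation}\label{orbit}
\tau(x)=e^{\nu(x)}Q,\qquad\text{and}\qquad
\rho(\xi)Q\subset Q\ \text{ if }\xi\in\Lie h_0^\C,\ \xi_D(0)=0.
\end{equation}
In particular $Q$ is the sum of the spaces $Q_\lambda=Q\cap V_\lambda^\C$.

\begin{lemma}\label{weights}
One has $V=V_{-1/2}\oplus V_0\oplus V_{1/2}$, $\ Q=V_{-1/2}^\C\oplus Q_0$ and
$V_0^\C=Q_0\oplus\overline{Q_0}$.
\end{lemma}

\begin{proof}
The operator $B=\rho(\hat e)$ is real, lies in $\Lie{sp}(V)$ and maps
$V_\lambda$ to $V_{\lambda+1}$. For $y>0$ the point $(iye,0)$ lies in $D$, and
$\tau(iye,0)=e^{iyB}Q$. By \eqref{positive}, for $0\ne q\in Q$,
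\[
f_q(y):=i\sigma(e^{iyB}q,e^{-iyB}\bar q)=i\sigma(e^{2iyB}q,\bar q)>0\qquad(y>0).
\]
If $q\in Q_\lambda$, then $\sigma(B^jq,\bar q)=0$ unless $j=-2\lambda$. So
$m=-2\lambda$ is a nonnegative integer and $f_q(y)=cy^m$ with $c>0$. Thus
$Q\subset\bigoplus_{\lambda\le0}V^\C_\lambda$. Taking $\sigma$-orthogonals
gives $Q\supset\bigoplus_{\lambda<0}V^\C_\lambda$.

Let $q\in V_{-m/2}$ be real and nonzero, with $m\ge2$. If $m=2$, then
$\sigma(B^2q,q)=-\sigma(Bq,Bq)=0$, contradicting $c>0$. If $m\ge3$, then $Bq$
has negative weight, so $q'=q-\frac{2i}mBq$ is a nonzero element of $Q$. We
find
\[
f_{q'}(y)=i\sigma\Bigl(e^{2iyB}\bigl(1-\tfrac{2i}mB\bigr)^2q,\,q\Bigr)
=\Bigl(1-\frac1m\frac d{dy}\Bigr)^2cy^m,
\]
whence $f_{q'}(1)=-c/m<0$, again a contradiction. So the only possible negative
weight is $-\frac12$. Since $V_\lambda$ and $V_{-\lambda}$ are dual, the first
two assertions follow, and $\dim Q_0=\frac12\dim V_0^\C$. For $0\ne q\in Q_0$
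we have $i\sigma(q,\bar q)=c>0$. Hence $Q_0$ has no nonzero real vectors, which
gives the last assertion.
\end{proof}

Set $P=V_{1/2}^\C\oplus\overline{Q_0}$. It is a Lagrangian complement to $Q$.

\begin{lemma}\label{coordinates}
For every $x\in\C^d$ one has $V^\C=P\oplus\tau(x)$. Let
$\pr_x\colon V^\C\to P$ be the corresponding projection. Then
\[
X=D\times V\to D\times P,\qquad (x,v)\mapsto(x,u)=(x,\pr_xv)
\]
is a biholomorphism. In the coordinates $(x,u)$:
\begin{itemize}
\item[(i)] $H$ acts by complex affine maps;
\item[(ii)] the complex span of the vector fields of $\Lie n+V$ contains all
constant fields;
\item[(iii)] the deck transformations of $X\to M$ are translations along $P$.
\end{itemize}
\end{lemma}

\begin{proof}
The real operators $\rho(\Lie z)$ preserve each $V_\lambda$ and, by
\eqref{orbit}, also $Q$. So they preserve $P$. By Lemma \ref{weights},
$\rho(\Lie n)P\subset V_{1/2}^\C$. Hence $P$ is $\rho(H)$-invariant.

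Next we show that $\nu(x)P=0$. By the weights, $\rho(\Lie n_1)P=0$ and
$\rho(\Lie n_{1/2})V_{1/2}=0$. By \eqref{heis} the field $\xi_c+i\xi_{ic}$
vanishes at $0$, so \eqref{orbit} gives
\[
\rho(\hat\xi_c+i\hat\xi_{ic})\,Q_0\subset Q\cap V_{1/2}^\C=0.
\]
Conjugating, $\rho(\hat\xi_c-i\hat\xi_{ic})\,\overline{Q_0}=0$, as required.

Since $\nu(x)\in\Lie{sp}(V^\C)$ annihilates the Lagrangian $P$, its image lies
in $P$. Thus $\nu(x)^2=0$ and $\tau(x)=(1+\nu(x))Q$. This is a complement to
$P$, and
\[
\pr_x=\pr_0-\nu(x).
\]
For $x\in D$ the map $\pr_x\colon(V,J_x)\to P$ is a complex linear isomorphism,
and $\pr_xv$ is holomorphic in $x$. By Proposition \ref{product}(i), our map is
a biholomorphism.

(i) By \eqref{equiv} and the invariance of $P$, we have
$\pr_{g_Dx}\circ\rho(g)=\rho(g)\circ\pr_x$. So $g\in H$ acts by
\[
(x,u)\mapsto\bigl(g_Dx,\ \rho(g)u+\pr_0b(g)-\nu(g_Dx)b(g)\bigr),
\]
which is complex affine.

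(ii) The field of $b\in V^\C$ is $(0,\pr_xb)$. For $b\in P$ this is the
constant field $(0,b)$. For $y\in\C^d$, the field of $\hat y\in\Lie n^\C$ is
$(y,\nu(y)u)=(y,0)$.

(iii) A deck transformation has the form \eqref{form}, covers the identity of
$D$ and translates each fiber. So it belongs to $V$ and commutes with $V$. It
also commutes with $R$. By \eqref{nr} and (ii) it preserves every constant
field, so it is a translation. It fixes $x$, so it is a translation along $P$.
\end{proof}

The group $R$ need not contain $V$. The main point of the next proof is that
$V$ preserves the invariant distributions all the same.

\begin{proposition}\label{constant}
Every $R$-invariant holomorphic distribution $E$ on $X$ is constant in the
coordinates of Lemma \ref{coordinates}.
\end{proposition}

\begin{proof}
Let $\Lie e$ be the set of holomorphic vector fields $\xi$ on $X$ with
$[\xi,\mathcal O(E)]\subset\mathcal O(E)$. These are the fields whose local
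flows preserve $E$. The set $\Lie e$ is a complex vector space containing
$\Lie r$. By \eqref{nr} and Lemma \ref{coordinates}(ii), it suffices to prove
that $V\subset\Lie e$. Indeed $E$ is then invariant under local translations,
and $X$ is connected.

We have $V=[\Lie t,V]\oplus V^T$, and $[\Lie t,V]\subset\Lie r$ by (A1). Let
$b\in V^T$ and put $b'=J_{x_0}b\in V^T$. By Lemma \ref{hull} there are
$\theta,\theta'\in\Lie t$ such that $b+\theta$ and $b'+\theta'$ lie in
$\Lie r$. Then
\[
(b+ib')+(\theta+i\theta')\in\Lie e.
\]
Since $b+ib'\in\tau(x_0)$, the first summand is a vertical field which vanishes
on the fiber over $x_0$. So its linear part $\Lambda$ at $o$ satisfies
$\Lambda^2=0$. The fields $\theta,\theta'$ vanish at $o$. Their linear parts
$\Theta,\Theta'$ commute with each other, and they commute with $\Lambda$
because $b+ib'$ is $T$-invariant. They are skew-Hermitian for a $T$-invariant
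inner product on $T_oX$, so $\Theta+i\Theta'$ is a normal operator.

The subspace $E_o$ is invariant under $\Lambda+(\Theta+i\Theta')$. Hence it is
invariant under the semisimple part $\Theta+i\Theta'$, then under the adjoint
$-\Theta+i\Theta'$, and so under $\Theta$. Now $s=\exp(t\theta)$ normalizes
$R$. Thus $s_*E$ is an $R$-invariant distribution which agrees with $E$ at $o$,
and $s_*E=E$ by transitivity. Therefore $\theta\in\Lie e$, and $b\in\Lie e$.
\end{proof}

\section{The equivariant submersion}\label{SUB}

\begin{proof}[Proof of Theorem \ref{linear}]
Lemma \ref{coordinates} identifies $X$ with $D\times\C^k$ and $M$ with
$D\times(\C^k/\Gamma)$. This identification is affine on each flat fiber, so it
takes $\Gamma_p$ to $\{0\}\times\Gamma$. A $G$-invariant distribution lifts to
an $R$-invariant one, and Proposition \ref{constant} gives (i).

Let $\varpi\colon\C^{d+k}\to\C^{d+k}/W$ be the projection. Since $X$ is convex,
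the leaves in $X$ are the sets $X\cap(q+W)$. The preimage in $X$ of a leaf in
$M$ is
\[
X\cap\varpi^{-1}\bigl(\varpi(q)+\varpi(\Gamma)\bigr).
\]
The map $\varpi$ is open, and $\varpi(X)$ is invariant under translation by the
subspace $\varpi(\C^k)$, which contains $\varpi(\Gamma)$. So the leaf is closed
if and only if $\varpi(\Gamma)$ is closed. This group is countable, so it is
closed if and only if it is discrete. In that case the leaves are the fibers of
the holomorphic submersion
\[
\pi\colon X/\Gamma\to N:=\varpi(X)/\varpi(\Gamma),
\]
and the action of $G$ descends to $N$. This proves (ii).

A convex domain in a complex vector space is linearly equivalent to
$D'\times\C^l$, where $D'$ is a hyperbolic convex domain and $\C^l$ is the
space of directions of the complex lines in the domain \cite{BrSa}. Affine
automorphisms preserve that space and so act on $D'$. If they are transitive,
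then $D'$ is biholomorphic to a homogeneous Siegel domain by \cite{Nak}. By
Lemma \ref{coordinates}(i) this applies to $\varpi(X)$, with the group $R$.
Since $\varpi(\Gamma)\subset\varpi(\C^k)\subset\C^l$, we obtain
\[
N\cong D'\times\bigl(\C^l/\varpi(\Gamma)\bigr).
\]
It also applies to $X\cap(q+W)$, with its stabilizer in $R$. The corresponding
leaf in $M$ is the quotient of this domain by $\Gamma\cap W$, which consists of
directions of complex lines in it. This proves (iii).
\end{proof}

For tube domains and real subspaces $W$, linear images such as $\varpi(X)$ also
occur as symplectic reductions in the work of M.~Kukol \cite{Kuk}.

\begin{proof}[Proof of Corollary \ref{hyperbolic}]
By \cite{Nak}, $M$ is biholomorphic to a bounded homogeneous domain. Apply
Theorem \ref{linear} to the Bergman metric. Here $k=0$ and $\Gamma=0$, so
$N=\varpi(D)\cong D'\times\C^l$. To realize a given product, take
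$M=D'\times\B^{l+1}$ and foliate the second factor by curves as in Example
\ref{ball} below.
\end{proof}

\begin{remark}
For hyperbolic $M$ and closed $G$, a subspace $W\subset\C^d$ occurs if and only
if it is invariant under the linear parts of $R$ and under the isotropy
representation of $G_{x_0}$. Necessity is clear, and sufficiency follows from
$G=R\,G_{x_0}$. So listing the invariant foliations is a problem of linear
algebra.
\end{remark}

\begin{example}\label{ball}
Realize $\B^n$ as $\{(z,w)\in\C\times\C^{n-1}:\im z>|w|^2\}$, and let $G$ be
any transitive group of automorphisms. After conjugation, a nonzero invariant
holomorphic distribution is a constant subspace $W$ preserved by the linear
parts $(z,w)\mapsto(2i\langle w,c\rangle,0)$ of the fields $\xi_c$. This forces
$W=\C\times W'$, and then $N=\C^{n-1}/W'$. Every $W'\subset\C^{n-1}$ occurs for
$G=S$. Thus the leaf space of an invariant holomorphic foliation of positive
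dimension on a ball is always a vector space. For $n=2$, the foliation in
\cite{BIM}, Example 4.2, is the only one by curves, up to automorphisms.
\end{example}

\begin{example}\label{flag}
Let $M=\mathbb P(T\B^2)$ be the space of pairs $(x,\ell)$, where
$x\in\B^2\subset\mathbb P^2$ and $\ell$ is a line through $x$. The group
$G=PU(2,1)$ is transitive on $M$. The Bergman metric induces a metric on the
relative hyperplane bundle, whose curvature form is invariant and positive on
the fibers. Adding a large multiple of the Bergman form of $\B^2$ gives an
invariant K\"ahler form. The contact distribution of $M$ is holomorphic and
invariant, but it is not integrable.

The foliation $\{\ell=\mathrm{const}\}$ is also invariant. Its leaf space is
the set of lines meeting $\B^2$, the complement of a closed ball in the dual
plane. This manifold is noncompact and simply connected, and its holomorphic
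functions are constant. By \eqref{DN} it is not biholomorphic to any
homogeneous K\"ahler manifold.
\end{example}

\begin{example}\label{heisenberg}
The complex Heisenberg group acts transitively on $\C^3$ by
$(z_1,z_2,z_3)\mapsto(z_1+a,\,z_2+b,\,z_3+az_2+c)$. It preserves the
nonintegrable distribution $\ker(dz_3-z_1dz_2)$. So isometries cannot be
replaced by biholomorphisms in Theorem \ref{linear}.
\end{example}

\section{Fixed point sets of isotropy tori}\label{FIX}

We now allow $Y$ to be arbitrary. The foliation induced on the fixed point set
of an isotropy group was considered, for hyperbolic $M$, in \cite{BIM},
Sect.~5. We use a maximal torus $T$ of $G_p$ instead. Let $M'$ be the component
through $p$ of its fixed point set, a closed complex submanifold of $M$. Let
$G'$ be the identity component of the centralizer of $T$ in $G$.

For $q\in M'$ the surjection $\Lie g\to T_qM$ is $T$-equivariant, so it maps
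$\Lie g'=\Lie g^T$ onto $(T_qM)^T=T_qM'$. Hence $G'$ is transitive on the
K\"ahler manifold $M'$. By homogeneity $T\F\cap TM'$ has constant rank, so it
defines a $G'$-invariant holomorphic foliation $\F'$ on $M'$.

\begin{lemma}\label{norational}
The manifold $M'$ has no rational curves, and its group $\Gamma_p$ is the same
as that of $M$.
\end{lemma}

\begin{proof}
Let $Y_p$ be the copy of $Y$ through $p$. Its stabilizer $K$ in $G$ is compact,
contains $G_p$ and is transitive on $Y_p$. A flag manifold has positive Euler
characteristic, so $G_p$ has maximal rank in $K$ by the Hopf--Samelson theorem
\cite{HoSa}. Thus $T$ is a maximal torus of $K$ and fixes no nonzero vector of
$T_pY_p=\Lie k/\Lie g_p$. On the tangent space $\C^k$ of the flat factor, the
connected group $T$ preserves $\Gamma$, so it fixes $\Gamma$ pointwise. Hence
the component through $p$ of the fixed point set of $T$ in the fiber of $\beta$
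is the flat manifold $Z=(\C^k)^T/\Gamma$.

Let $\beta'$ be the fibration \eqref{DN} of $M'$, and $Z'$ its fiber through
$p$. Bounded holomorphic functions on $Z$ and on $Z'$ are constant. So $\beta'$
is constant on $Z$, and $\beta$ is constant on $Z'$. This gives $Z'=Z$, and
both assertions follow.
\end{proof}

\begin{proposition}\label{closed}
If the leaves of $\F'$ are closed, then so are those of $\F$.
\end{proposition}

\begin{proof}
The pullback of $\F$ under $G\to M$, $g\mapsto g\cdot p$, is a left invariant
foliation. Its leaf through the identity is a connected Lie subgroup $L$, with
\[
\Lie l=\{\xi\in\Lie g\ :\ \xi(p)\in T_p\F\}.
\]
We have $T\subset L$, and the leaf of $\F$ through $p$ is $L\cdot p$. The map
$G\to M$ is proper, so it suffices to show that $L$ is closed.

Suppose that it is not. By a theorem of Malcev (\cite{Mal}; see also
\cite{Hoc}, Ch.~XVI), a connected Lie subgroup is closed if it contains the
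closure of each of its one-parameter subgroups. So there is $\xi\in\Lie l$ such
that the closure $C$ of $\exp(\R\xi)$ is not contained in $L$. The closure of a
nonclosed one-parameter subgroup is a compact torus. The connected Lie group
$\overline L$ normalizes $L$, and its maximal compact tori are conjugate. After
conjugating $\xi$ in $\overline L$, we may therefore assume that $C$ and $T$
lie in a common torus. Then $C\subset G'$.

The curve $\exp(t\xi)\cdot p$ lies in $M'$ and is tangent to $\F$, so it lies
in the leaf $F'$ of $\F'$ through $p$. Since $F'$ is closed,
$C\cdot p\subset F'$. A smooth curve contained in a leaf is tangent to the
foliation, so $\Lie c\subset\Lie l$. Hence $C\subset L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The natural map $T_pM'/T_p\F'\to T_pM/T_p\F$ is injective. By Lemma
\ref{norational} and Theorem \ref{linear}(ii), condition (i) therefore holds if
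and only if the leaves of $\F'$ are closed. So (i) implies (ii), by Proposition
\ref{closed}.

That (ii) implies (iii) is shown as in \cite{BIM}. The stabilizer $G_F$ of the
leaf $F$ through $p$ is closed, and the leaves are the fibers of the smooth
submersion $G/G_p\to N=G/G_F$. When the leaves of a holomorphic foliation are
the fibers of a smooth surjective submersion, the base has a unique complex
structure making the submersion holomorphic (\cite{BIM}, Prop.~2.3).

If (iii) holds, the kernel of the differential of $\pi|_{M'}$ is $T\F'$. The
leaves of $\F'$ are then the components of the fibers of $\pi|_{M'}$. They are
closed, and (i) follows.

Finally, a cyclic subgroup of a vector space is discrete, which gives the last
assertion.
\end{proof}

\begin{thebibliography}{DoNa}

\bibitem[Bor]{Bor} A.~Borel: {\sl Linear algebraic groups}. Second ed., GTM 126,
Springer-Verlag, New York, 1991.

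\bibitem[BIM]{BIM} F.~Bracci, A.~Iannuzzi, B.~McKay: {\sl Invariant holomorphic
foliations on Kobayashi hyperbolic homogeneous manifolds}. Proc. Amer. Math.
Soc. 144 (2016); arXiv:1111.7118.

\bibitem[BrSa]{BrSa} F.~Bracci, A.~Saracco: {\sl Hyperbolicity in unbounded
convex domains}. Forum Math. 21 (2009) 815--826.

\bibitem[Dor1]{Dor1} J.~Dorfmeister: {\sl Simply transitive groups and K\"ahler
structures on homogeneous Siegel domains}. Trans. Amer. Math. Soc. 288 (1985)
293--305.

\bibitem[Dor2]{Dor2} J.~Dorfmeister: {\sl Homogeneous K\"ahler manifolds
admitting a transitive solvable group of automorphisms}. Ann. Sci. \'Ecole
Norm. Sup. (4) 18 (1985) 143--180.

\bibitem[DoNa]{DoNa} J.~Dorfmeister, K.~Nakajima: {\sl The fundamental
conjecture for homogeneous K\"ahler manifolds}. Acta Math. 161 (1988) 23--70.

\bibitem[Ghy]{Ghy} \'E.~Ghys: {\sl Feuilletages holomorphes de codimension un
sur les espaces homog\`enes complexes}. Ann. Fac. Sci. Toulouse Math. (6) 5
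(1996) 493--519.

\bibitem[GPV]{GPV} S.~G.~Gindikin, I.~I.~Pyatetskii-Shapiro, E.~B.~Vinberg:
{\sl Homogeneous K\"ahler manifolds}. In: Geometry of homogeneous bounded
domains (C.I.M.E., Urbino, 1967), Cremonese, Rome, 1968, 3--87.

\bibitem[Hoc]{Hoc} G.~Hochschild: {\sl The structure of Lie groups}.
Holden-Day, San Francisco, 1965.

\bibitem[HoSa]{HoSa} H.~Hopf, H.~Samelson: {\sl Ein Satz \"uber die
Wirkungsr\"aume geschlossener Liescher Gruppen}. Comment. Math. Helv. 13 (1941)
240--251.

\bibitem[Kan1]{Kan1} S.~Kaneyuki: {\sl On the automorphism groups of
homogeneous bounded domains}. J. Fac. Sci. Univ. Tokyo Sect. I 14 (1967)
89--130.

\bibitem[Kan2]{Kan2} S.~Kaneyuki: {\sl Homogeneous bounded domains and Siegel
domains}. Lect. Notes in Math. 241, Springer-Verlag, Berlin, 1971.

\bibitem[Kan3]{Kan3} S.~Kaneyuki: {\sl Classifying maps in fiberings of
homogeneous bounded domains}. Proc. Amer. Math. Soc. 52 (1975) 283--288.

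\bibitem[KMO]{KMO} W.~Kaup, Y.~Matsushima, T.~Ochiai: {\sl On the automorphisms
and equivalences of generalized Siegel domains}. Amer. J. Math. 92 (1970)
475--498.

\bibitem[Kuk]{Kuk} M.~Kukol: {\sl Hamiltonian actions on homogeneous bounded
domains}. Preprint, arXiv:2509.19293.

\bibitem[LoPe]{LoPe} F.~Lo Bianco, J.~V.~Pereira: {\sl Smooth foliations on
homogeneous compact K\"ahler manifolds}. Ann. Fac. Sci. Toulouse Math. (6) 25
(2016); arXiv:1501.04219.

\bibitem[Mal]{Mal} A.~Malcev: {\sl On the theory of the Lie groups in the
large}. Mat. Sbornik N.S. 16 (1945) 163--190.

\bibitem[Mie]{Mie} C.~Miebach: {\sl Quotients of bounded homogeneous domains by
cyclic groups}. Osaka J. Math. 47 (2010) 331--352.

\bibitem[Nak]{Nak} K.~Nakajima: {\sl Homogeneous hyperbolic manifolds and
homogeneous Siegel domains}. J. Math. Kyoto Univ. 25 (1985) 269--291.

\bibitem[OnVi]{OnVi} A.~L.~Onishchik, E.~B.~Vinberg (eds.): {\sl Lie groups and
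Lie algebras III}. Encyclopaedia Math. Sci. 41, Springer-Verlag, Berlin, 1994.

\bibitem[Pya]{Pya} I.~I.~Pyatetskii-Shapiro: {\sl Automorphic functions and the
geometry of classical domains}. Gordon and Breach, New York, 1969.

\bibitem[Sat]{Sat} I.~Satake: {\sl Algebraic structures of symmetric domains}.
Iwanami Shoten and Princeton University Press, 1980.

\bibitem[Vin]{Vin} E.~B.~Vinberg: {\sl The Morozov--Borel theorem for real Lie
groups}. Dokl. Akad. Nauk SSSR 141 (1961) 270--273.

\bibitem[VGP]{VGP} E.~B.~Vinberg, S.~G.~Gindikin, I.~I.~Pyatetskii-Shapiro:
{\sl Classification and canonical realization of complex bounded homogeneous
domains}. Trudy Moskov. Mat. Obshch. 12 (1963) 359--388.

\end{thebibliography}
\end{document}
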